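\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Self-improvement and measure contraction]{Self-improvement of Poincar\'e inequalities and its limits under measure contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Keith--Zhong theorem and the universality of Haj{\l}asz--Sobolev spaces for all $\D$-structures on doubling geodesic spaces. In the opposite direction, for $1\le p<(N-1)/2$ we construct a geodesic space that has the measure contraction property $\mathrm{MCP}(0,N)$ up to a multiplicative constant, but supports no $(1,p)$-Poincar\'e inequality.
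\end{abstract}

\maketitle

\section{Introduction}

A $(1,p)$-Poincar\'e inequality becomes stronger as $p$ decreases, and a basic problem in analysis on metric spaces is to decide how far the exponent can be lowered. By a theorem of Keith and Zhong \cite{KZ}, in a complete space with a doubling measure any exponent $p>1$ can be lowered a little. Other proofs were given by Eriksson-Bique \cite{EB1} and by Kinnunen, Lehrb\"ack, V\"ah\"akangas and Zhong \cite{KLVZ}. The latter authors work with axiomatic gradients, called $\D$-structures after \cite{GT}. They obtain self-improvement for gradients that satisfy a minimality condition, and ask whether this condition is needed; see \cite[Theorem 5.8]{KLVZ}.

Theorem \ref{t.kz} below shows that it is not. Theorem \ref{t.univ} removes the additional hypothesis from their universality result \cite[Corollary 6.7]{KLVZ}, so that all $\D$-structures with given exponents define the same Sobolev space. Both results follow from the maximal function estimate in Theorem \ref{t.max}. As in \cite{KZ,KLVZ}, we average H\"older truncations over many levels. In addition we truncate the gradient itself, and we estimate the error by the weak type $(1,1)$ inequality, as is customary in real interpolation. No stopping balls or Whitney coverings are then needed. Example \ref{e.star} shows that the doubling condition cannot be omitted from the theorem of Keith and Zhong.

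Under lower curvature bounds one expects to reach the exponent $p=1$. Rajala \cite{R} proved this under the curvature-dimension condition. For the weaker measure contraction property $\mathrm{MCP}(0,N)$ of Ohta \cite{O}, it follows from von Renesse \cite{vR} when geodesics are almost surely unique. In general, Eriksson-Bique \cite[Theorem 1.3]{EB2} obtained the exponents $p>N+1$. We show in Theorem \ref{t.mcp} and Corollary \ref{c.mcp} that the exponent must grow linearly in $N$ if a multiplicative constant is allowed in the contraction inequality.

Our examples are Laakso spaces \cite{L}. Schioppa \cite{S} showed that spaces of this kind carry mutually singular measures, each supporting a $(1,1)$-Poincar\'e inequality. We use the sum of two such measures. Measure contraction passes to the sum, whereas the critical Poincar\'e exponent of the sum is the Chernoff information of two coin tosses.

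This is only a partial result on measure contraction. The main problem, whether Ohta's condition with constant one implies a $(1,1)$-Poincar\'e inequality, is not solved here; see Question \ref{q.mcp}.

\section{Preliminaries}

\subsection{Metric measure spaces}
Throughout, $(X,d)$ is a metric space with at least two points, and $\mu$ is a Borel regular measure that is positive and finite on balls. A ball $B=B(x,r)$ is open and comes with a center and a radius, and $tB=B(x,tr)$. The measure is \emph{doubling} if $\mu(2B)\le c_\mu\mu(B)$ for all balls. In this case the centered Hardy--Littlewood maximal operator $M$ is of weak type $(1,1)$ and bounded on $L^p$ for $p>1$. We write $u_B=\fint_Bu\,d\mu$. The letter $C$ denotes a constant whose value may change from line to line.

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with endpoints $x,y$. The space \emph{supports a $(1,p)$-Poincar\'e inequality} if there are $C$ and $\tau\ge1$ such that
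\[
\fint_B|u-u_B|\,d\mu\le Cr\Big(\fint_{\tau B}g^p\,d\mu\Big)^{1/p}
\]
for all balls $B=B(x,r)$, all Lipschitz functions $u$ and all their upper gradients $g$.

\subsection{H\"older functions}
Let $\mu$ be doubling and $0<\beta\le1$. We denote the class of $\beta$-H\"older functions by $\Lip_\beta(X)$. For such a function and $0<R\le\infty$, set
\[
\omega(u,B(x,r))=r^{-\beta}\fint_{B(x,r)}|u-u_{B(x,r)}|\,d\mu,\qquad
M^\sharp_Ru(x)=\sup_{0<r\le R}\omega(u,B(x,r)).
\]
Then $M^\sharp_Ru$ is a bounded Borel function. The usual telescoping argument gives $C_0=C_0(c_\mu,\beta)$ such that
\begin{equation}\label{e.point}
|u(x)-u(y)|\le C_0\,d(x,y)^\beta\big(M^\sharp_Ru(x)+M^\sharp_Ru(y)\big)\qquad\text{if }2d(x,y)\le R.
\end{equation}
We call $G$ a \emph{Haj{\l}asz gradient of $u$ in $A$} if $|u(x)-u(y)|\le d(x,y)^\beta(G(x)+G(y))$ for all $x,y\in A$. Integration gives
\begin{equation}\label{e.haj}
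\omega(u,B)\le4\fint_BG\,d\mu\qquad\text{for all balls }B\subset A.
\end{equation}

\subsection{$\D$-structures}
The following is \cite[Definition 3.1]{KLVZ}, with the radius in place of the diameter.

\begin{definition}
Let $1\le p<\infty$. A \emph{$\D$-structure} with exponents $p$ and $\beta$ assigns to each $u\in\Lip_\beta(X)$ a nonempty family $\D(u)$ of measurable functions $X\to[0,\infty]$, subject to the following conditions.
\begin{itemize}
\item[(D1)] There are $K>0$ and $\tau\ge1$ such that $\omega(u,B)\le K(\fint_{\tau B}g^p\,d\mu)^{1/p}$ for all $u$, all $g\in\D(u)$ and all balls $B$.
\item[(D2)] If $g\in\D(u)$ and $a\in\R$, then $|a|g\in\D(au)$.
\item[(D3)] If $g\in\D(u)$ and $g'\in\D(v)$, then $g+g'\in\D(u+v)$.
\item[(D4)] If $g\in\D(u)$, and $v$ is $\beta$-H\"older with constant $\kappa$ and equals $u$ outside a Borel set $E$, then $\kappa\one_E+g\one_{X\setminus E}\in\D(v)$.
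\end{itemize}
\end{definition}

By (D4) with $E=X$, each $\D(u)$ contains a constant function, and $0\in\D(0)$. In the next lemma, (D4) is applied not only where $u$ has been changed, but also where $g$ is large. This is what replaces the minimality condition.

\begin{lemma}\label{l.trunc}
Let $g\in\D(u)$, and let $G$ be a Borel Haj{\l}asz gradient of $u$ in a Borel set $A$. For every $t>0$ there is a function $u_t$, which is $\beta$-H\"older on $X$ with constant $2t$ and equals $u$ on $\{x\in A:G(x)\le t\}$, such that
\begin{itemize}
\item[(a)] $4G\one_{\{G>t\}}$ is a Haj{\l}asz gradient of $u-u_t$ in $A$;
\item[(b)] some $g_t\in\D(u_t)$ satisfies $g_t\le2t\one_{\{G>t\}}+2\min\{g,t\}$ almost everywhere in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_t$ be the McShane extension of $u$ from $\{x\in A:G(x)\le t\}$, or zero if this set is empty. Let $x,y\in A$ with $G(x)\ge G(y)$. If $G(x)\le t$, then $u-u_t$ vanishes at both points. Otherwise its increment is at most $(2G(x)+2t)d(x,y)^\beta\le4G(x)d(x,y)^\beta$. This proves (a). For (b), choose a Borel subset $S$ of full measure in $\{x\in A:G(x)\le t,\ g(x)\le t\}$. By (D4), the function $g_t=2t\one_{X\setminus S}+g\one_S$ belongs to $\D(u_t)$, and it has the required bound.
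\end{proof}

\section{Estimates for sharp maximal functions}

\subsection{The main estimate}
In this section $X$ is geodesic, $\mu$ is doubling, and $\D$ is a $\D$-structure with $1<p<\infty$. Constants depend only on $c_\mu,\beta,p,K$ and $\tau$. We write $\sigma=1+\tau$.

\begin{theorem}\label{t.max}
There are $0<\varepsilon<p-1$ and $C>0$ such that
\[
\int_B(M^\sharp_ru)^q\,d\mu\le C\int_{11\sigma B}g^q\,d\mu
\]
whenever $p-\varepsilon\le q\le p$, $B=B(x,r)$, $u\in\Lip_\beta(X)$ and $g\in\D(u)$.
\end{theorem}

The proof is completed in \S\ref{s.complete}. Until then we fix $u$, $g$ and $(1+p)/2\le q\le p$.

\subsection{Two local lemmas}

\begin{lemma}\label{l.absorb}
Let $k\in\N$ satisfy $k(p-q)\le1$, and let $B=B(x,r)$. Then, with $C$ independent of $k$,
\[
\int_B(M^\sharp_ru)^q\,d\mu\le Ck^{1-p}\int_{\sigma B}(M^\sharp_{4\sigma r}u)^q\,d\mu+C4^{kp}\int_{\sigma B}g^q\,d\mu.
\]
\end{lemma}

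\begin{proof}
By \eqref{e.point}, Lemma \ref{l.trunc} applies with $A=\sigma B$ and $G=C_0M^\sharp_{4\sigma r}u$. Fix $\lambda>0$ and, following \cite{KZ}, put $h=k^{-1}\sum_{i=k}^{2k-1}u_{2^i\lambda}$. Define
\[
f_1=G\one_{\{G>2^k\lambda\}},\qquad
f_2=\frac4k\min\{G,4^k\lambda\}\one_{\{G>2^k\lambda\}}+2\cdot4^k\lambda\one_{\{g>\lambda\}}
\]
in $\sigma B$, and let both functions vanish elsewhere. By (a), $4f_1$ is a Haj{\l}asz gradient of $u-h$ in $\sigma B$. By (b), (D2) and (D3), and by summing a geometric series, some member of $\D(h)$ is at most $2\lambda+f_2$ almost everywhere in $\sigma B$. Hence \eqref{e.haj} and (D1) give
\[
M^\sharp_ru\le16Mf_1+2K\lambda+K(Mf_2^p)^{1/p}\qquad\text{in }B.
\]
The weak type inequality now yields
\[
\mu\big(B\cap\{M^\sharp_ru>(16+3K)\lambda\}\big)\le C\int_{\sigma B}\big(\lambda^{-1}f_1+\lambda^{-p}f_2^p\big)\,d\mu.
\]
We multiply by $\lambda^{q-1}$ and integrate over $\lambda>0$. The term with $g$ contributes at most $C4^{kp}\int_{\sigma B}g^q\,d\mu$. At a point where $G=a>0$, the other two terms contribute constant multiples of
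\[
\int_0^{2^{-k}a}\lambda^{q-2}a\,d\lambda=\frac{2^{-k(q-1)}}{q-1}a^q
\]
and
\[
k^{-p}\int_0^{2^{-k}a}\lambda^{q-p-1}\min\{a,4^k\lambda\}^p\,d\lambda\le k^{-p}4^{k(p-q)}(1+k\log2)\,a^q.
\]
Both are at most $Ck^{1-p}a^q$.
\end{proof}

Write $I(x,r)=\int_{B(x,r)}(M^\sharp_ru)^q\,d\mu$. The next lemma uses only the connectedness of balls, and not the full geodesic assumption.

\begin{lemma}\label{l.chain}
For every ball $B=B(x,r)$,
\[
\int_{\sigma B}(M^\sharp_{4\sigma r}u)^q\,d\mu\le C\sup_{y\in5\sigma B}I(y,r/2).
\]
\end{lemma}

\begin{proof}
Cover $B'=5\sigma B$ by boundedly many balls $B(y_i,r/16)$ with $y_i\in B'$, and put $B_i=B(y_i,r/4)$. Since $B'$ is connected, any two centers are joined by a chain of centers with steps shorter than $r/8$. For consecutive centers $y_i,y_j$ we have $B(y_i,r/8)\subset B_i\cap B_j$. Comparing averages along such chains gives $\omega(u,B')\le C\max_i\omega(u,B_i)$.

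If $z\in B_i$, then $B_i\subset B(z,r/2)$, and so $\omega(u,B_i)\le CM^\sharp_{r/2}u(z)$. Consequently
\[
\mu(B')\,\omega(u,B')^q\le C\max_iI(y_i,r/2).
\]
Finally, $M^\sharp_{4\sigma r}u\le M^\sharp_{r/2}u+C\omega(u,B')$ in $\sigma B$. We integrate the $q$th power of this inequality over the sets $\sigma B\cap B_i$ and sum over $i$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t.max}}\label{s.complete}
Fix a large $k\ge2/(p-1)$ and put $\varepsilon=1/k$. For $p-\varepsilon\le q\le p$, the two lemmas give
\[
I(x,r)\le\frac12\sup_{y\in B(x,5\sigma r)}I(y,r/2)+C\int_{B(x,\sigma r)}g^q\,d\mu
\]
for all $x$ and $r$. We iterate this inequality. All balls of integration lie in $B(x,11\sigma r)$. The quantities $I$ that occur are uniformly bounded, since $M^\sharp_\infty u$ is bounded. Hence the remainder tends to zero, and the other terms sum to at most $2C\int_{B(x,11\sigma r)}g^q\,d\mu$. \qed

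\section{Self-improvement and universality}

\subsection{The Keith--Zhong theorem}

\begin{theorem}\label{t.kz}
Let $\D$ be a $\D$-structure with exponents $1<p<\infty$ and $0<\beta\le1$ in a geodesic space with a doubling measure. There are $0<\varepsilon<p-1$ and $C>0$, depending only on $c_\mu,\beta,p,K,\tau$, such that
\[
\Big(\fint_B|u-u_B|^p\,d\mu\Big)^{1/p}\le C\diam(B)^\beta\Big(\fint_Bg^{p-\varepsilon}\,d\mu\Big)^{1/(p-\varepsilon)}
\]
for all balls $B$, all $u\in\Lip_\beta(X)$ and all $g\in\D(u)$.
\end{theorem}

\begin{proof}
If $B=B(x,r)$, then $\omega(u,B)\le CM^\sharp_{2r}u$ in $B$. Theorem \ref{t.max}, applied to $2B$, gives
\[
\fint_B|u-u_B|\,d\mu\le Cr^\beta\Big(\fint_{22\sigma B}g^q\,d\mu\Big)^{1/q}
\]
for all $q\le p$ close to $p$. We may replace $r$ by $\diam(B)$. Indeed, either $\diam(B)\ge r$, or $B=X$ and we can take $r=2\diam(X)$.

Let $Q=\max\{\log_2c_\mu,2p\}$. By \cite[Theorem 3.6]{KLVZ}, a pair $(u,g)$ that satisfies such an inequality on all balls of a geodesic space also satisfies it without dilation and with the $L^t$-average on the left, for $1\le t<Qq/(Q-\beta q)$. If $q<p$ is close enough to $p$, then $t=p$ is allowed.
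\end{proof}

\begin{example}\label{e.star}
For every $1<p<\infty$ there is a complete geodesic space with a finite, nondoubling measure that supports a $(1,p)$-Poincar\'e inequality, but no $(1,q)$-Poincar\'e inequality with $q<p$.

Glue countably many copies of $[0,1]$ at the point $o=0$. Give $o$ mass one, and give the $j$th copy the density $w_j(t)=j^{-2}e^{j(t-p')}$, where $p'=p/(p-1)$. A ball $B$ of radius $r$ that misses $o$ is an interval with increasing density. If $b$ is its right endpoint, then $\int_B|u-u(b)|\,d\mu\le2r\int_Bg\,d\mu$. If $o\in B$, then $1\le\mu(B)\le\mu(X)<\infty$, and $B$ meets the $j$th copy in an interval of length $r_j\le2r$ starting at $o$. Since $w_j(1)^{p'}w_j(0)^{1-p'}=j^{-2}$, H\"older's inequality gives
\[
\int_B|u-u(o)|\,d\mu\le2r\sum_jw_j(1)\int_0^{r_j}g\,dt\le2r\Big(\sum_jj^{-2}\Big)^{1/p'}\Big(\int_Bg^p\,d\mu\Big)^{1/p}.
\]
This proves the $(1,p)$-inequality.

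Now let $u=\min\{jt,1\}$ and $g=j\one_{(0,1/j)}$ on the $j$th copy, $j\ge2$, and let both vanish elsewhere. Then $\int_X|u-u_X|\,d\mu\ge w_j(1)/(ej)$ and $\int_Xg^q\,d\mu\le ej^qw_j(0)$. If $q<p$, then $p'(1-1/q)<1$, so $w_j(1)/w_j(0)^{1/q}$ grows exponentially in $j$. Thus the $(1,q)$-inequality fails for $B=X$.
\end{example}

\subsection{Axiomatic Sobolev spaces}
Put $\|u\|_\D=\|u\|_{L^p}+\inf_{g\in\D(u)}\|g\|_{L^p}$. The Sobolev space $W^p_\beta(X,\D)$ is the completion of $\{u\in\Lip_\beta(X):\|u\|_\D<\infty\}$. Using Haj{\l}asz gradients in $X$ in place of $\D(u)$, one obtains the norm $\|u\|_H$ and the Haj{\l}asz--Sobolev space $M^{\beta,p}(X)$.

\begin{theorem}\label{t.univ}
Under the assumptions of Theorem \ref{t.kz}, we have $C^{-1}\|u\|_H\le\|u\|_\D\le C\|u\|_H$ whenever $\|u\|_\D<\infty$. The identity extends to an isomorphism of $W^p_\beta(X,\D)$ onto $M^{\beta,p}(X)$.
\end{theorem}

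\begin{proof}
The bounded function $G=C_0M^\sharp_\infty u$ is a Haj{\l}asz gradient of $u$ in $X$. By \eqref{e.haj} and the maximal function theorem, $\|u\|_H$ is comparable to $\|u\|_{L^p}+\|G\|_{L^p}$. Letting $r\to\infty$ in Theorem \ref{t.max} with $q=p$, we obtain $\|G\|_{L^p}\le C\|u\|_\D$.

For the converse, fix $g\in\D(u)\cap L^p$ and apply Lemma \ref{l.trunc} with $A=X$. The function $u_{2s}-u_s$ has H\"older constant $6s$ and vanishes on $\{G\le s\}$. Hence $6s\one_{\{G>s\}}\in\D(u_{2s}-u_s)$ by (D4). Since $u_s=u$ for large $s$, a finite sum over $s=t,2t,4t,\dots$ shows that some member of $\D(u)$ is at most $12G+g_t$. By (b) and dominated convergence, $\|g_t\|_{L^p}\to0$ as $t\to0$. This proves the norm estimates.

It remains to approximate a H\"older function $u$ with $\|u\|_H<\infty$ by functions of finite $\D$-norm. Fix $x_0\in X$ and let $\varphi_R=\min\{1,(R-d(\cdot,x_0))_+\}$. The H\"older function $\varphi_Ru$ has bounded support, so its $\D$-norm is finite by (D4). Moreover, $(G+|u|)\one_{X\setminus B(x_0,R-1)}$ is a Haj{\l}asz gradient of $(1-\varphi_R)u$. Thus $\|u-\varphi_Ru\|_H\to0$ as $R\to\infty$.
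\end{proof}

\section{Poincar\'e inequalities under measure contraction}

\subsection{The critical exponent}

\begin{definition}
A compact geodesic space $(X,d,\mu)$ satisfies \emph{$\mathrm{MCP}(0,N)$ with constant $A$} if for every $x\in X$ there is a measurable choice of constant speed geodesics $\gamma_y\colon[0,1]\to X$ from $x$ to $y$ such that
\begin{equation}\label{e.mcp}
\mu(\{y:\gamma_y(\theta)\in E\})\le A\,\theta^{-N}\mu(E)
\end{equation}
for all Borel sets $E\subset X$ and all $0<\theta\le1$.
\end{definition}

For $A=1$, and with random choices of geodesics allowed, this is the condition of Ohta \cite{O}.

\begin{theorem}\label{t.mcp}
Let $N>1$, and let $m\ge2$ be an integer such that $\delta=m^{1-N}<1/2$. Put
\[
p_0=\log_m\frac1{2\sqrt{\delta(1-\delta)}}.
\]
There is a compact geodesic space with a doubling measure that satisfies $\mathrm{MCP}(0,N)$ with some constant and has the following properties.
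\begin{itemize}
\item[(a)] If $p\ge1$ and $p>p_0$, it supports a $(1,p)$-Poincar\'e inequality.
\item[(b)] If $1\le p\le p_0$, the $(1,p)$-Poincar\'e inequality fails on every ball, whatever the constants $C$ and $\tau$.
\end{itemize}
\end{theorem}

Since $p_0\ge(N-1)/2-\log_m2$, taking $m$ large gives the following.

\begin{corollary}\label{c.mcp}
If $1\le p<(N-1)/2$, then $\mathrm{MCP}(0,N)$ with a constant does not imply a $(1,p)$-Poincar\'e inequality, even locally.
\end{corollary}

The rest of the section proves Theorem \ref{t.mcp}. Constants depend only on $m$, $N$ and $p$.

\subsection{The space and its geodesics}
We use a version of Laakso's construction \cite{L}. Let $F=\{-1,1\}^\N$ and
\[
W_k=\{jm^{-k}:0<j<m^k,\ m\nmid j\},\qquad k=1,2,\dots.
\]
These sets are disjoint, and every closed subinterval of $[0,1]$ of length at least $2m^{-k}$ meets $W_k$.

For $x=(s,a)$ and $y=(t,b)$ in $[0,1]\times F$, let $d(x,y)$ be the infimum of the lengths of paths in $[0,1]$ from $s$ to $t$ that meet $W_k$ whenever $a_k\ne b_k$. This is a pseudometric, and it is continuous in the product topology. Let $X$ be the associated compact metric space. Two distinct points are identified exactly when $s=t\in W_k$ for some $k$, and $a,b$ differ only in the $k$th digit.

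Given $x$ and $y$, consider the closed intervals in $[0,1]$ that contain $s,t$ and meet $W_k$ whenever $a_k\ne b_k$. Let $J=[\alpha,\alpha']$ be the leftmost of the shortest ones; it is a Borel function of $y$. Then
\[
D:=d(x,y)=2|J|-|s-t|.
\]
This length is attained by the unit speed path $\eta$ that visits $s,\alpha,\alpha',t$ in this order if $s\le t$, and $s,\alpha',\alpha,t$ otherwise. For $0\le\ell\le D$, let $c_k(\ell)=b_k$ if $\eta([0,\ell])$ meets $W_k$, and $c_k(\ell)=a_k$ otherwise. By the definition of $d$, the curve $\ell\mapsto(\eta(\ell),c(\ell))$ is $1$-Lipschitz, and it joins $x$ to $y$ in $X$. Thus $X$ is geodesic, and we choose
\[
\gamma_y(\theta)=(\eta(\theta D),c(\theta D)).
\]

\subsection{The measures}
Let $\nu_\pm$ be the product measure on $F$ under which each digit equals $\pm1$ with probability $1-\delta$. Let $\mu_\pm$ be the image of $dt\times\nu_\pm$ in $X$, and put $\mu=\mu_++\mu_-$. The points with two representatives form a null set.

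Fix $x=(s,a)$. For $r>0$ define
\begin{align*}
J_r&=[s-r,s+r]\cap[0,1],&K_r&=\{k:W_k\cap J_r\ne\emptyset\},\\
F_r&=\{b\in F:b_k=a_k\text{ for all }k\notin K_r\},&Q_r&=J_r\times F_r.
\end{align*}
Then $\{y:d(x,y)\le r\}\subset Q_r\subset B(x,5r)$. Moreover,
\begin{equation}\label{e.levels}
K_r\text{ contains every $k$ with $2m^{-k}\le r$, and at most one $k$ with $m^{-k}>2r$.}
\end{equation}
For $0<\theta\le1$ it follows that $K_r\setminus K_{\theta r}$ has at most $\log_m(1/\theta)+C$ elements. Therefore
\begin{equation}\label{e.vol}
\nu_\pm(F_r)\le C\theta^{1-N}\nu_\pm(F_{\theta r}).
\end{equation}
In particular, $\mu_+$, $\mu_-$ and $\mu$ are doubling.

\begin{lemma}
The geodesics $\gamma_y$ satisfy \eqref{e.mcp}, with a constant independent of $x$, for both $\mu_+$ and $\mu_-$, and hence for $\mu$.
\end{lemma}

\begin{proof}
Fix $\theta$, and write $\nu$ for $\nu_+$ or $\nu_-$. The dyadic annuli $\{y:r/2<D\le r\}$ have disjoint images under $y\mapsto\gamma_y(\theta)$. It therefore suffices to consider points $y=(t,b)$ in one of them. For these, $b\in F_r$ and $|J|\ge D/2>r/4$.

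We first examine the height $\eta(\theta D)$. By minimality, an endpoint of $J$ other than $s$ and $t$ is the only point of $J$ in some $W_k$. Then $|J|\le2m^{-k}$, so $m^{-k}>r/8$. As the endpoint lies in $J_r$, it belongs to a set of at most $17$ points that does not depend on $y$. We split the annulus into boundedly many Borel pieces according to the sign of $t-s$, and according to whether each endpoint of $J$ is $s$, $t$ or a specified one of these points. On each piece $D=\pm t+\mathrm{const}$, and the turning points of $\eta$ are constant. We split further according to which of the at most three monotone parts of $\eta$ contains the time $\theta D$. Then, on each piece,
\[
\eta(\theta D)=\pm\theta t+\mathrm{const}.
\]

Next we examine $c=c(\theta D)$. Let $n\ge0$ be the least integer such that $2m^{-k}\le\theta r/6$ for all $k>n$. The interval $\eta([0,\theta D])$ has length at least $\theta D/3>\theta r/6$, so $c_k=b_k$ for $k>n$. This interval lies in $J_{\theta r}$, so $c\in F_{\theta r}$. By \eqref{e.levels}, the set $K_{\theta r}$ contains all $k>n$ and boundedly many $k\le n$. Hence there are boundedly many possibilities for the word $w=(c_1,\dots,c_n)$, and its cylinder $[w]\subset F$ satisfies $\nu(F_{\theta r})\le C\nu([w])$. We split once more, so that $w$ is constant on each piece.

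On each of the resulting pieces, $y\mapsto\gamma_y(\theta)$ is a restriction of the map
\[
(t,b)\mapsto\big(\pm\theta t+\mathrm{const},\,(w,b_{n+1},b_{n+2},\dots)\big),\qquad(t,b)\in\R\times F_r.
\]
Since $F_r$ depends only on the first $n$ digits, this map sends $dt\times\nu|_{F_r}$ to
\[
\frac{\nu(F_r)}{\theta\,\nu([w])}\;dt\times\nu|_{[w]}.
\]
By \eqref{e.vol}, the factor is at most $C\theta^{-N}$. Summing over the pieces proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t.mcp}(b)}
Define
\[
S_n(t,b)=\sum_{k=1}^nb_k\min\{1,2m^n\dist(t,W_k)\}.
\]
The points of $W_1\cup\dots\cup W_n$ are $m^{-n}$-separated, so at most one of the minima is less than one at any $t$. Hence $|S_n-\sum_{k\le n}b_k|\le1$, and $S_n$ is $2m^n$-Lipschitz in $t$. It does not change when the $k$th digit is changed at a height in $W_k$. Following the geodesics above, we see that $S_n$ is $2m^n$-Lipschitz on $X$.

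The function $u_n=\max\{-1,\min\{1,S_n\}\}$ has the upper gradient $g_n=2m^n\one_{\{|S_n|\le1\}}$. By Stirling's formula,
\[
\nu_\pm\Big(\Big|\sum_{k\le n}b_k\Big|\le2\Big)\le Cn^{-1/2}\,2^n\big(\delta(1-\delta)\big)^{n/2}=Cn^{-1/2}m^{-np_0}.
\]
Thus $\int_Xg_n^p\,d\mu\le Cn^{-1/2}m^{n(p-p_0)}\to0$ if $p\le p_0$. On the other hand, the law of large numbers gives $u_n\to\pm1$ almost everywhere with respect to $\mu_\pm$. For every ball $B$, therefore,
\[
\fint_B|u_n-(u_n)_B|\,d\mu\longrightarrow\frac{4\mu_+(B)\mu_-(B)}{\mu(B)^2}>0.
\]
This proves (b). \qed

\subsection{Proof of Theorem \ref{t.mcp}(a)}
Fix $x$ and $r$, a Lipschitz function $u$, and an upper gradient $g$ of $u$. For a probability measure $\lambda$ on $F_r$, write $\langle f\rangle_\lambda=\fint_{J_r}\int_{F_r}f\,d\lambda\,dt$. Enumerate $K_r=\{k_1<k_2<\cdots\}$, and let $T_i$ change the sign of the digit $k_i$.

By \eqref{e.levels}, each point of $J_r$ is within distance $\rho_i=Crm^{-i}$ of $W_{k_i}\cap J_r$. Moving to such a height and back, we obtain
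\[
|u(t,b)-u(t,T_ib)|\le\int_{J_r\cap[t-\rho_i,t+\rho_i]}\big(g(t',b)+g(t',T_ib)\big)\,dt'.
\]
Suppose that, under $\lambda$, the digit $k_i$ is independent of the others and takes each value with probability at least $\delta$. Integration then gives
\begin{equation}\label{e.flip}
\big\langle|u-u\circ T_i|\big\rangle_\lambda\le Crm^{-i}\langle g\rangle_\lambda.
\end{equation}

Let $\lambda_\pm$ be the normalized restriction of $\nu_\pm$ to $F_r$, and put $u_\pm=\langle u\rangle_{\lambda_\pm}$. We compare $u$ at two independent random points by exchanging first their heights and then their digits one at a time. Since $u$ is continuous, \eqref{e.flip} yields
\begin{equation}\label{e.single}
\int_{Q_r}|u-u_\pm|\,d\mu_\pm\le Cr\int_{Q_r}g\,d\mu_\pm.
\end{equation}

It remains to compare $u_+$ with $u_-$. As $p>p_0$, we can fix an even integer $L$ such that $H=(L+1)m^{Lp_0}<m^{Lp}$. Divide $k_1,k_2,\dots$ into consecutive blocks of length $L$. Let $\lambda_\pm^j$ be the measure under which the blocks are independent, the first $j$ blocks are uniformly distributed among the words with sum zero, and the other blocks are distributed as under $\lambda_\pm$. A word with sum zero has probability $(\delta(1-\delta))^{L/2}$ under both $\lambda_+$ and $\lambda_-$, and there are at least $2^L/(L+1)$ such words. Hence $\lambda_\pm^j\le H^j\lambda_\pm$.

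The measures $\lambda_\pm^j$ and $\lambda_\pm^{j+1}$ differ only in the distribution of block $j+1$, and under $\lambda_\pm^j$ each word in this block has probability at least $\delta^L$. By \eqref{e.flip} and Jensen's inequality,
\[
\big|\langle u\rangle_{\lambda_\pm^{j+1}}-\langle u\rangle_{\lambda_\pm^j}\big|
\le C\sum_{i=jL+1}^{(j+1)L}\big\langle|u-u\circ T_i|\big\rangle_{\lambda_\pm^j}
\le Crm^{-jL}H^{j/p}\langle g^p\rangle_{\lambda_\pm}^{1/p}.
\]
These bounds are summable over $j\ge0$. The measures $\lambda_+^j$ and $\lambda_-^j$ agree on the first $j$ blocks, so $\langle u\rangle_{\lambda_+^j}-\langle u\rangle_{\lambda_-^j}\to0$ by continuity. Assume, by symmetry, that $\mu_-(Q_r)\le\mu_+(Q_r)$. We conclude that
\[
|u_+-u_-|\le Cr\Big(\frac1{\mu_-(Q_r)}\int_{Q_r}g^p\,d\mu\Big)^{1/p}.
\]
Together with \eqref{e.single}, this gives
\[
\int_{Q_r}|u-u_+|\,d\mu\le Cr\int_{Q_r}g\,d\mu+\mu_-(Q_r)|u_+-u_-|
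\le Cr\,\mu(Q_r)\Big(\fint_{Q_r}g^p\,d\mu\Big)^{1/p}.
\]
Since $B(x,r)\subset Q_r\subset B(x,5r)$ and $\mu$ is doubling, the $(1,p)$-Poincar\'e inequality follows. \qed

\medskip
The constant $A$ in these examples comes from the heights in $W_k$, where several streams of geodesics merge at once. The construction therefore leaves the following problem open.

\begin{question}\label{q.mcp}
Does $\mathrm{MCP}(0,N)$ with constant $A=1$ imply a $(1,1)$-Poincar\'e inequality? By Corollary \ref{c.mcp}, a proof for $N>3$ would have to use the value of the constant.
\end{question}

\begin{thebibliography}{10}

\bibitem{EB1}
S.~Eriksson-Bique.
Alternative proof of Keith--Zhong self-improvement and connectivity.
\emph{Ann. Acad. Sci. Fenn. Math.}, 44:407--425, 2019.

\bibitem{EB2}
S.~Eriksson-Bique.
Characterizing spaces satisfying Poincar\'e inequalities and applications to differentiability.
\emph{Geom. Funct. Anal.}, 29:119--189, 2019.

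\bibitem{GT}
V.~Gol'dshtein and M.~Troyanov.
Axiomatic theory of Sobolev spaces.
\emph{Expo. Math.}, 19:289--336, 2001.

\bibitem{KZ}
S.~Keith and X.~Zhong.
The Poincar\'e inequality is an open ended condition.
\emph{Ann. of Math. (2)}, 167:575--599, 2008.

\bibitem{KLVZ}
J.~Kinnunen, J.~Lehrb\"ack, A.~V. V\"ah\"akangas, and X.~Zhong.
Maximal function estimates and self-improvement results for Poincar\'e inequalities.
\emph{Manuscripta Math.}, 158:119--147, 2019.
Results are numbered as in the arXiv version of May 2017.

\bibitem{L}
T.~J. Laakso.
Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality.
\emph{Geom. Funct. Anal.}, 10:111--123, 2000.

\bibitem{O}
S.~Ohta.
On the measure contraction property of metric measure spaces.
\emph{Comment. Math. Helv.}, 82:805--828, 2007.

\bibitem{R}
T.~Rajala.
Local Poincar\'e inequalities from stable curvature conditions on metric spaces.
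\emph{Calc. Var. Partial Differential Equations}, 44:477--494, 2012.

\bibitem{vR}
M.-K. von Renesse.
On local Poincar\'e via transportation.
\emph{Math. Z.}, 259:21--31, 2008.

\bibitem{S}
A.~Schioppa.
Poincar\'e inequalities for mutually singular measures.
\emph{Anal. Geom. Metr. Spaces}, 3:40--45, 2015.

\end{thebibliography}

\end{document}
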